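\documentclass{amsart}
\usepackage{amssymb,url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\newtheorem*{claim3}{Claim 3}
\numberwithin{equation}{section}

\def\proofclaim{\noindent{\it Proof of claim.}  }
\def\concat{{}^\smallfrown}
\def\upto{\upharpoonright}
\def\ZZ{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\EB{E_{\mathcal B}}
\def\leqg{\leq_{\rm g}}
\def\leqB{\leq_{\rm B}}
\def\norm#1{\lVert #1 \rVert}

\begin{document}

\title[Ramsey properties of universal $K_\sigma$ objects]{Ramsey properties of universal $K_\sigma$ equivalence relations and subgroups}
\author{Claude}
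\date{Autonomous unpublished manuscript}

\begin{abstract}
The coset relation of the group of bounded sequences in $\ZZ^\omega$ is complete for $K_\sigma$ equivalence relations.  We prove that it satisfies Ramsey's theorem: every finite, analytically measurable coloring of its inequivalent pairs is constant on a continuous copy of the whole relation.  Moreover, on a suitable copy, any given analytic equivalence relation becomes equality, the complete relation itself, or the relation with one class.  Hence the complete $K_\sigma$ equivalence relation is prime.  It also cannot be reached from relations which do not already lie above it by countable products, countable unions or the Friedman--Stanley jump.  We prove a parallel partition theorem for the universal $K_\sigma$ subgroups of $\ZZ_2^\omega$, in which the copies are given by homomorphisms, and another for complete $F_\sigma$ ideals.
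\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}

\subsection{Background}

Borel reducibility compares the sizes of quotients of Polish spaces.  One writes $E \leqB F$ when some Borel map $f$ satisfies $x \mathrel E y \iff f(x) \mathrel F f(y)$ for all $x,y$.  If only the forward implication is required, $f$ is a \emph{homomorphism} from $E$ to $F$.  Many of the benchmarks of the subject are relations $E_H$ whose classes are the left cosets of a subgroup $H$ of a Polish group.  We will be concerned with the subgroup $\cB \subseteq \ZZ^\omega$ of bounded sequences.  Putting
\[
d(x,y) = \sup_n \lvert x(n) - y(n) \rvert \in \omega \cup \{\infty\},
\]
we have $x \mathrel{\EB} y \iff d(x,y) < \infty$.  Rosendal \cite{Rosendal} proved that every $K_\sigma$ equivalence relation is Borel reducible to $\EB$, and that $\EB$ is bireducible with a $K_\sigma$ relation.  Accordingly, we call $E$ \emph{$K_\sigma$-hard} if $\EB \leqB E$.

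Beros \cite{Beros} found an algebraic counterpart of this theorem.  For subgroups $H,K$ of Polish groups, let $H \leqg K$ mean that $H = \varphi^{-1}(K)$ for a continuous group homomorphism $\varphi$.  He showed that the countable power of a locally compact Polish group has a \emph{universal $K_\sigma$ subgroup}, that is, a $\leqg$-largest one.  He also constructed an $F_\sigma$ ideal which is complete for a weak form of Rudin--Keisler reduction.  Such objects are exceptional.  There is no universal $K_\sigma$ subgroup of $S_\infty^\omega$ \cite{Beros} (see \cite{Beros2} for another example), and Wang \cite{Wang} has recently shown that there is no universal $F_\sigma$ equivalence relation.

The universal objects are built by laying all finite patterns side by side, so one might expect them to split into simpler pieces.  We show that they do not.  The following notion of Clemens \cite{Clemens} makes the question precise.

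\begin{definition}
An equivalence relation $E$ is \emph{prime} if, for every Borel homomorphism $f$ from $E$ to a Borel equivalence relation $F$, either $E \leqB F$ or $E$ is Borel reducible to its restriction to the $f$-preimage of a single $F$-class.
\end{definition}

Primeness follows from a Ramsey theorem for pairs of classes, a property which Clemens calls Borel weak compactness.  For equality, the Ramsey theorem is due to Galvin (see \cite[19.7]{Kechris}).  For the relation $E_0$ of eventual agreement on $2^\omega$ it is due to Conley \cite{Conley}: every symmetric, Baire measurable, finite coloring of the inequivalent pairs is constant on a set where $E_0$ is nonsmooth.  Clemens \cite{Clemens} studies the partition properties of $E_1$ and of equality of countable sets of reals.  Kanovei, Sabok and Zapletal \cite{KSZ} develop the canonization of equivalence relations on large sets, and Shani \cite{Shani} has proved that $E_0^\omega$ is prime.  We know of no earlier proof that $\EB$ is prime or has the Ramsey property.

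For equality and for $E_0$, one can find a copy of the relation whose inequivalent pairs all avoid a given meager set.  This is impossible for $\EB$.

\begin{example}\label{Ex1}
The group $H = \{ x \in \ZZ^\omega : x(n)/(n+1) \to 0\}$ contains $\cB$ and is Polishable, so $E_H$ is the orbit relation of a Polish group action.  By a theorem of Kechris and Louveau \cite{KL}, the $K_\sigma$ relation $E_1$ is not Borel reducible to any such relation.  Thus no orbit relation is $K_\sigma$-hard.  In particular, every Borel reduction of $\EB$ to itself sends some inequivalent pair into the meager set $E_H$.
\end{example}

The difficulty is that two inequivalent sequences may move apart arbitrarily slowly.

\subsection{Summary of results}

Our theorems are proved in ZFC and apply to all \emph{$C$-sets}.  These form a $\sigma$-algebra containing the analytic sets (see Section~\ref{S2}).  A \emph{self-embedding} of $\EB$ is a continuous injection $e : \ZZ^\omega \to \ZZ^\omega$ such that, for some constant $c \in \omega$,
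\[
d(e(x),e(y)) = d(x,y) + c \quad \text{for all } x \neq y.
\]
Every self-embedding is a reduction of $\EB$ to itself.  Our main result is the following.

\begin{theorem}\label{T1}
Let $\chi$ be a symmetric function on the set of $\EB$-inequivalent pairs, each of whose fibers is a $C$-set.  Assume that either
\begin{enumerate}
\item $\chi$ takes finitely many values, or
\item $\chi$ takes countably many values, and $\chi(x,y)$ depends only on the $\EB$-classes of $x$ and $y$.
\end{enumerate}
Then there is a self-embedding $e$ of $\EB$ such that $\chi(e(x),e(y))$ has the same value for all inequivalent $x,y$.
\end{theorem}

For equivalence relations we can control the equivalent pairs as well.

\begin{theorem}\label{T2}
Let $F$ be an equivalence relation on $\ZZ^\omega$ which is a $C$-set.  There is a self-embedding $e$ of $\EB$ such that $\{(x,y) : e(x) \mathrel F e(y)\}$ is equality, $\EB$, or $\ZZ^\omega \times \ZZ^\omega$.
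\end{theorem}

We prove these theorems in Section~\ref{S4}.  They have the following consequences, proved in Section~\ref{S7}.  Here $E^+$ is the Friedman--Stanley jump of $E$, which relates two sequences when they enumerate the same set of $E$-classes.

\begin{theorem}\label{T3}
Let $E$, $F$ and $F_0, F_1, \ldots$ be analytic equivalence relations on Polish spaces.
\begin{enumerate}
\item If $E$ is $K_\sigma$-hard and $f$ is a Borel homomorphism from $E$ to $F$, then either $F$ is $K_\sigma$-hard or the restriction of $E$ to the $f$-preimage of some $F$-class is $K_\sigma$-hard.  In particular, $\EB$ is prime.
\item If $\prod_n F_n$ is $K_\sigma$-hard, then so is some $F_n$.
\item If $E = \bigcup_n F_n$ is $K_\sigma$-hard, then so is some $F_n$.
\item If $E^+$ is $K_\sigma$-hard, then so is $E$.
\end{enumerate}
\end{theorem}

In Section~\ref{S5} we show that the Ramsey property persists for subgroups of $\ZZ_2^\omega$ when the embeddings are required to be homomorphisms.

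\begin{theorem}\label{T4}
Let $H$ be a universal $K_\sigma$ subgroup of $\ZZ_2^\omega$.  Suppose that $\ZZ_2^\omega$ is partitioned into finitely many $C$-sets, or into countably many $C$-sets which are unions of cosets of $H$.  Then there is a continuous endomorphism $\varphi$ such that $\varphi^{-1}(H) = H$ and $\varphi$ maps the complement of $H$ into a single piece of the partition.
\end{theorem}

The analogous statement for $\ZZ^\omega$ is false, as we explain in Section~\ref{S6}.  For that group we obtain instead a test for $K_\sigma$-hardness.  It says that a subgroup containing $\cB$ can avoid being hard only in the way seen in Example~\ref{Ex1}.

\begin{theorem}\label{T5}
Let $H$ be an analytic subgroup of $\ZZ^\omega$ containing $\cB$.  Then $E_H$ is $K_\sigma$-hard, or there is $g \in \omega^\omega$ tending to infinity such that $H$ contains every $x$ with $\lvert x(n) \rvert \leq g(n)$ for all $n$.
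\end{theorem}

Section~\ref{S8} contains the version of Theorem~\ref{T4} for ideals.

All of the proofs rest on a game, studied in Section~\ref{S3}, in which the second player may always make a slightly larger move than the first.  We show that she can force the outcome into one piece of any partition as above.  We then run one play of the game for every pair of points at once.  The key observation is that, once a constant has been added to a finite metric, its distances can be raised one pair at a time without losing the triangle inequality.  Each pair can therefore make the large moves of its own play, while the moves made for all other pairs reach it only as small ones.

\section{Preliminaries and notation}\label{S2}

We refer to Kechris \cite{Kechris} for descriptive set theory.  The \emph{$C$-sets} of a Polish space form the least $\sigma$-algebra which contains the open sets and is closed under the Souslin operation.  They include the analytic sets, have the Baire property, and are preserved by Borel preimages.

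We use the following theorem of Marczewski \cite[29.13]{Kechris}.  Let $\mathcal S$ be a $\sigma$-algebra on a set $X$.  Suppose that every $A \subseteq X$ is contained in some $\hat A \in \mathcal S$ such that, whenever $A \subseteq B \in \mathcal S$, every subset of $\hat A \setminus B$ belongs to $\mathcal S$.  Then $\mathcal S$ is closed under the Souslin operation.

The length of a finite sequence $s$ is $\lvert s \rvert$, concatenation is written $s \concat x$, and $x \upto m$ is the initial segment of $x$ of length $m$.  For a set $K$ of sequences, $K \upto m = \{x \upto m : x \in K\}$.  A sequence of pairs is identified with a pair of sequences of equal length.

For $j \geq 1$, let
\[
Y_j = \{ (x,y) \in \ZZ^\omega \times \ZZ^\omega : d(x,y) \leq j \}.
\]
This is a countable power of a countable discrete space.  Its basic open sets have the form $\{(s \concat x, t \concat y) : (x,y) \in Y_j\}$, and each of them is a copy of $Y_j$.

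\section{A game on countable products}\label{S3}

Fix nonempty countable discrete spaces $\Sigma_n$ and let $\Omega = \prod_n \Sigma_n$.  A \emph{position} is a finite initial segment of an element of $\Omega$.  A \emph{box} is a sequence $P$ of nonempty sets $P(n) \subseteq \Sigma_n$, and boxes are compared by coordinatewise inclusion.  A position $q$ is a \emph{$P$-extension} of $p$ if it extends $p$ and $q(n) \in P(n)$ whenever $\lvert p \rvert \leq n < \lvert q \rvert$.

\begin{definition}
A \emph{scale} is a sequence $(\cP_k)_{k \in \omega}$ of nonempty families of boxes such that
\begin{enumerate}
\item any two members of $\cP_k$ contain a common member of $\cP_k$, and
\item every member of $\cP_{k+1}$ contains a member of $\cP_k$.
\end{enumerate}
\end{definition}

The simplest example has $\Sigma_n = \ZZ$, with $\cP_k$ consisting of the single box which is $\{-k, \ldots, k\}$ in every coordinate.  Families with more than one member are needed only in Sections~\ref{S5} and \ref{S8}.

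Fix a scale.  Given $k \in \omega$, a position $p_k$ and a box $P_k \in \cP_k$, two players play rounds $j = k, k+1, \ldots$ as follows.
\begin{itemize}
\item Player I chooses a $P_j$-extension $q$ of $p_j$ and a box $R \in \cP_{j+1}$.
\item Player II chooses a proper $R$-extension $p_{j+1}$ of $q$ and a box $P_{j+1} \in \cP_{j+1}$.
\end{itemize}
The \emph{outcome} is $\bigcup_j p_j \in \Omega$.  A partial play is at \emph{level} $j$ if round $j$ is about to be played.  We say that $(k,p,P)$ \emph{forces} $A \subseteq \Omega$ if, starting with $p_k = p$ and $P_k = P$, Player II has a strategy all of whose outcomes lie in $A$.  In that case $(k,p',P)$ also forces $A$, for every $P$-extension $p'$ of $p$.

\begin{lemma}\label{game}
If $\Omega$ is partitioned into countably many $C$-sets, then some triple $(k,p,P)$ forces one of them.  If the partition is finite and $Q \in \cP_0$, then we may take $k = 0$ and take $p$ to be a $Q$-extension of the empty position.
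\end{lemma}

The proof uses trees which branch along ultrafilters.  This technique goes back to Louveau \cite{Louveau}; see also Todorcevic \cite[Chapter 7]{Todorcevic}.  Claim 2 below is a standard fact about such trees, which we prove for completeness.

\begin{proof}
A \emph{node} of level $k$ is a sequence of $k+1$ positions, the first of which is empty and each of which is properly extended by the next.  A \emph{branch} is an infinite sequence of this kind.  The branches form a Polish space $\mathfrak X$, and taking unions is a continuous map $\mathfrak X \to \Omega$.

Let $r$ be a node of level $k$ with last entry $p$, and let $N_r$ be the set of proper extensions of $p$.  For $q \supseteq p$ and $P \in \cP_k$, call $M \subseteq N_r$ \emph{dense above} $(q,P)$ if, for every $P$-extension $q'$ of $q$ and every $Q \in \cP_k$, the set $M$ contains a proper $Q$-extension of $q'$.  This property is preserved when $P$ is made smaller.  Call $M$ \emph{positive} if, for every $Q \in \cP_k$, there are a $Q$-extension $q$ of $p$ and a box $P \in \cP_k$ such that $M$ is dense above $(q,P)$.

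\begin{claim1}
The subsets of $N_r$ which are not positive form a proper ideal.
\end{claim1}

\proofclaim  The set $N_r$ is positive, the empty set is not, and supersets of positive sets are positive.  Suppose that $M_1 \cup M_2$ is positive, but neither $M_1$ nor $M_2$ is.  Since $\cP_k$ is directed, a single $Q \in \cP_k$ witnesses both failures.  Choose a $Q$-extension $q$ of $p$ and a box $P \subseteq Q$ such that $M_1 \cup M_2$ is dense above $(q,P)$.

As $M_1$ is not dense above $(q,P)$, there are a $P$-extension $q_1$ of $q$ and $P_1 \subseteq P$ in $\cP_k$ such that no proper $P_1$-extension of $q_1$ lies in $M_1$.  Since $q_1$ is a $Q$-extension of $p$, the set $M_2$ is not dense above $(q_1,P_1)$.  So there are a $P_1$-extension $q_2$ of $q_1$ and $P_2 \subseteq P_1$ in $\cP_k$ such that no proper $P_2$-extension of $q_2$ lies in $M_2$.  Now $q_2$ is a $P$-extension of $q$, and none of its proper $P_2$-extensions lies in $M_1 \cup M_2$.  This contradiction proves the claim.

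\medskip

For each node $r$, fix an ultrafilter $\cU_r$ on $N_r$ all of whose members are positive.  A \emph{tree at $r$} is a set $T$ of nodes extending $r$ which contains $r$, is closed under those initial segments that extend $r$, and satisfies
\[
M_t = \{ q \in N_t : t \concat q \in T\} \in \cU_t \quad \text{for every } t \in T.
\]
Call $A \subseteq \mathfrak X$ \emph{large at $r$} if it contains all branches of some tree at $r$.  In that case $A$ is large at every node of that tree.  The sets which are large at $r$ form a proper filter, and they have three further properties.
\begin{enumerate}
\item[(a)] $A$ is large at $r$ if and only if $\{q : A \text{ is large at } r \concat q\} \in \cU_r$.
\item[(b)] If $A$ is not large at $r$, then there is a tree at $r$, at no node of which $A$ is large.
\item[(c)] If $T$ is a tree at $r$ and each of $A_0, A_1, \ldots$ is large at every node of $T$, then $\bigcap_i A_i$ is large at $r$.
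\end{enumerate}
Property (a) follows by restricting and joining trees, and (b) follows by iterating (a).  For (c), and for each $s \in T$ lying $i$ levels above $r$, choose a tree $T_s$ at $s$ whose branches lie in $A_i$.  Consider the nodes $t \in T$ which belong to $T_s$ for every initial segment $s \in T$ of $t$.  They form a tree at $r$, since each node is subject to only finitely many constraints.  Its branches lie in $\bigcap_i A_i$.

\begin{claim2}
If $A \subseteq \mathfrak X$ is a $C$-set, then at each node either $A$ or its complement is large.
\end{claim2}

\proofclaim  Let $\mathcal S$ be the family of sets with the stated property.  It is closed under complements.  The set of branches through a given node of level $m$ has the property at all nodes of level at least $m$, and hence at all nodes by (a) and downward induction.  Suppose that $A_i \in \mathcal S$ for all $i$ and that $\bigcup_i A_i$ is not large at $r$.  On the tree given by (b), the complement of each $A_i$ is large at every node.  By (c), the complement of $\bigcup_i A_i$ is large at $r$.  Thus $\mathcal S$ contains the Borel sets and is a $\sigma$-algebra.

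Call a set \emph{null} if its complement is large at every node.  All subsets of null sets belong to $\mathcal S$.  Given any $A \subseteq \mathfrak X$, call a node \emph{bad} if the complement of $A$ is large there.  Let $A'$ be the Borel set of branches with only finitely many bad nodes.  By (b), $A'$ is large at each node which is not bad.  Hence $A \setminus A'$ is null, and $\hat A = A \cup A'$ belongs to $\mathcal S$.

Suppose that $A \subseteq B \in \mathcal S$.  At a node which is not bad, the complement of $B$ cannot be large, so $B$ is large.  At a bad node there is a tree consisting of bad nodes, so the complement of $A'$ is large.  Therefore $\hat A \setminus B = A' \setminus B$ is null.  The claim now follows from Marczewski's theorem.

\medskip

Pull the given partition back to $\mathfrak X$.  Some piece is large at some node, since otherwise Claim 2 and (c) would make the empty set large.  If there are finitely many pieces, then by Claim 2 one of them is large at the node of level $0$.  The lemma thus follows from one more claim.

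\begin{claim3}
Let $T$ be a tree at a node $r$ of level $k$, and let $Q \in \cP_k$.  There are a $Q$-extension $p_k$ of the last entry of $r$ and a box $P_k \in \cP_k$ such that $(k,p_k,P_k)$ forces the set of unions of branches of $T$.
\end{claim3}

\proof[Proof of claim]  Player II will ensure that, at level $j$, she has a node $t \in T$ of level $j$ such that $p_j$ extends the last entry of $t$ and $M_t$ is dense above $(p_j,P_j)$.  Since $M_r$ is positive, we may choose $p_k$ and $P_k$ so that this holds with $t = r$.

Suppose that Player I now plays $q$ and $R$.  The box $R$ contains a member of $\cP_j$, so $M_t$ contains a proper $R$-extension $q'$ of $q$.  Let $t' = t \concat q' \in T$.  As $M_{t'}$ is positive, there are an $R$-extension $p_{j+1}$ of $q'$ and $P_{j+1} \in \cP_{j+1}$ such that $M_{t'}$ is dense above $(p_{j+1},P_{j+1})$.  This is her reply.  The nodes she chooses determine a branch of $T$ whose union is the outcome.
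\end{proof}

\section{$K_\sigma$ equivalence relations}\label{S4}

In this section $\Sigma_n = \ZZ^2$, so that $\Omega = \ZZ^\omega \times \ZZ^\omega$.  The \emph{width} of $(a,b) \in \ZZ^2$ is $\lvert a-b \rvert$.  We let $\cP_k$ consist of the single box which allows all pairs of width at most $k$, and we omit boxes from the notation.  In round $j$, then, Player I appends terms of width at most $j$ and Player II appends terms of width at most $j+1$.

\subsection{Playing for all pairs at once}

\begin{lemma}\label{embed}
Suppose that $(k,(s,t))$ forces $A$, and that $O_j$ is a comeager subset of $Y_j$ for each $j \geq 1$.  There is a continuous injection $e : \ZZ^\omega \to \ZZ^\omega$ such that, for all $x \neq y$,
\begin{enumerate}
\item $d(e(x),e(y)) = d(x,y) + k + 1$;
\item if $d(x,y) = \infty$, then $(s \concat e(x), t \concat e(y)) \in A$ or $(s \concat e(y), t \concat e(x)) \in A$;
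\item if $d(x,y) < \infty$, then $(e(x),e(y)) \in O_j$, where $j = d(e(x),e(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first move to a compact domain.  Enumerate $\omega \times \ZZ$ without repetition as $(n_i,a_i)_{i \in \omega}$.  For binary sequences $u,v$ of the same finite or infinite length, let
\[
D(u,v) = \sup_n \lvert \{ i : n_i = n \ \& \ u(i) \neq v(i) \} \rvert.
\]
The map which sends $x \in \ZZ^\omega$ to the characteristic function of $\{ i : x(n_i) > a_i\}$ is continuous and carries $d$ to $D$.  It therefore suffices to define $e$ on $2^\omega$, with $D$ in place of $d$.  Note that $D$ is a metric on each $2^m$, and that appending one bit to each of $u,v$ increases $D(u,v)$ by $0$ or $1$.

Let $c = k+1$ and fix a strategy for Player II which forces $A$.  For each $j$, fix a sequence of dense open subsets of $Y_j$ whose intersection lies in $O_j$.  At the end of stage $m$ we will have integer sequences $e_u$, for $u \in 2^m$, all of the same length.  For each pair $u < v$ in the lexicographic order, we will also have a partial play which follows the strategy.  These will satisfy:
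\begin{enumerate}
\item[(a)] $d(e_u,e_v) = D(u,v) + c$, and the play of $(u,v)$ is at level $D(u,v) + c$;
\item[(b)] $(s \concat e_u, t \concat e_v)$ is a legal next move for Player I in that play.
\end{enumerate}
Stage $0$ consists of letting $e_\emptyset$ be empty.

We lengthen the sequences only by the following operation, which is McShane's extension formula \cite{McShane}.  Let $\rho$ be an integer-valued pseudometric on $2^{m+1}$, and let $(a,b)$ have width at most $\rho(u,v)$.  The function
\[
g(z) = \min \{ a + \rho(z,u),\ b + \rho(z,v) \}
\]
is $1$-Lipschitz for $\rho$, with $g(u) = a$ and $g(v) = b$.  Append $g(z)$ to $e_z$, for every $z$.  By repeating this, we can extend $(e_u,e_v)$ by any prescribed terms of width at most $\rho(u,v)$.  Every other pair $(e_z,e_{z'})$ receives terms of width at most $\rho(z,z')$.  As long as $\rho(z,z')$ is at most the level of the play of $(z,z')$, these terms do not disturb (b).

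We now describe stage $m+1$.  Begin by setting $e_{u \concat i} = e_u$.  For $u < v$, each pair $(u \concat i, v \concat i')$ inherits the play of $(u,v)$.  Each pair $(u \concat 0, u \concat 1)$ starts a new play from $(k,(s,t))$.  Condition (b) holds for all of these pairs.  Define $D_0(u \concat i, v \concat i') = D(u,v)$.  Initially, let $\rho$ be $0$ on the diagonal and on the pairs $(u \concat 0, u \concat 1)$, and let it be $D_0 + c$ elsewhere.

To \emph{play a round} for a pair $(z,z')$ means that we let Player I move $(s \concat e_z, t \concat e_{z'})$, and then append the reply of Player II by the operation above.  This is possible whenever $\rho$ is a pseudometric and $\rho(z,z')$ is one more than the level of $(z,z')$.

\emph{Step 1.}  For each $u \in 2^m$ in turn, raise $\rho(u \concat 0, u \concat 1)$ to $c$ and play a round for that pair.  At all times $\rho$ is a pseudometric, being the maximum of the initial $\rho$ and a pseudometric with values in $\{0,c\}$.  After this step, $\rho = D_0 + c$ off the diagonal, and $\rho$ gives the level of every play.

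\emph{Step 2.}  For each pair $z < z'$ with $D(z,z') = D_0(z,z') + 1$ in turn, raise $\rho(z,z')$ by one and play a round for that pair.  Throughout this step we have $D_0 + c \leq \rho \leq D_0 + c + 1$ off the diagonal.  Since $c \geq 1$, any three distinct points satisfy
\[
\rho(z,z'') \leq D_0(z,z') + D_0(z',z'') + c + 1 \leq \rho(z,z') + \rho(z',z'').
\]
So $\rho$ remains a metric.  After this step, $\rho = D + c$ off the diagonal.

\emph{Step 3.}  For each ordered pair $z \neq z'$ in turn, let $j = \rho(z,z')$.  Extend $(e_z,e_{z'})$ by the term $(j,0)$.  Then extend it by terms of width at most $j$ until it determines a basic open subset of $Y_j$ contained in each of the first $m$ dense open sets fixed for $O_j$.  Now (a) and (b) hold, and the stage is complete.

Let $e(x) = \bigcup_m e_{x \upto m}$.  This map is continuous, and (a) gives (1), which implies injectivity.  If $x < y$ and $D(x,y) = \infty$, then the plays of the pairs $(x \upto m, y \upto m)$ combine to form an infinite play with outcome $(s \concat e(x), t \concat e(y))$.  This gives (2).  If $D(x,y) < \infty$, then $D(x \upto m, y \upto m)$ is eventually constant, and Step 3 gives (3).
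\end{proof}

\subsection{Proofs of Theorems~\ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T1}]
Extend $\chi$ to all pairs by making it constant on $\EB$.  By Lemma~\ref{game}, some $(k,(s,t))$ forces a fiber $A$ of $\chi$.  Take $e$ as in Lemma~\ref{embed}, with $O_j = Y_j$, and consider the self-embedding $x \mapsto s \concat e(x)$.

In case (1) we may assume that $k = 0$ and that all terms of $(s,t)$ have width $0$, so that $s = t$.  In case (2), replacing $t$ with $s$ does not change the value of $\chi$.  In either case, Lemma~\ref{embed}(2) and the symmetry of $\chi$ show that $(s \concat e(x), s \concat e(y)) \in A$ for all inequivalent $x,y$.
\end{proof}

The next lemma handles the equivalent pairs.

\begin{lemma}\label{chain}
Let $F$ be an equivalence relation on a Polish space $X$ which is a $C$-set, and let $f,g : \ZZ^\omega \to X$ be Borel.  Suppose that $\{(x,y) : f(x) \mathrel F g(y)\}$ is nonmeager in $Y_j$, for some $j \geq 1$.  Then there is a finite sequence $s$ such that $\{(x,y) : f(s \concat x) \mathrel F f(s \concat y)\}$ is comeager in $Y_m$, for every $m \geq 1$.
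\end{lemma}

\begin{proof}
By the Baire property, there are $s,t$ such that $f(s \concat x) \mathrel F g(t \concat y)$ for comeager many $(x,y) \in Y_j$.  Fix $m$ and let $Z$ be the space of tuples $(x_0,y_1,x_1, \ldots, y_m,x_m)$ such that $(x_0,x_m) \in Y_m$ and all of the pairs $(x_{i-1},y_i)$ and $(x_i,y_i)$ belong to $Y_j$.

The space $Z$ is a countable power of a countable set.  Each of the listed pairs defines a projection of $Z$ to $Y_m$ or $Y_j$.  These projections are powers of surjections between countable sets, so they are continuous, open and onto.  Thus a comeager set of tuples satisfies
\[
f(s \concat x_{i-1}) \mathrel F g(t \concat y_i) \mathrel F f(s \concat x_i) \quad \text{for } 1 \leq i \leq m,
\]
and hence $f(s \concat x_0) \mathrel F f(s \concat x_m)$.  The set of pairs in $Y_m$ for which the last relation fails has the Baire property and has a meager preimage in $Z$.  It is therefore meager.
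\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $F_s = \{(x,y) : s \concat x \mathrel F s \concat y\}$.  If $F$ is nonmeager in some $Y_j$, then Lemma~\ref{chain} gives an $s$ such that $F_s$ is comeager in every $Y_j$, and it suffices to prove the theorem for $F_s$.  So we may assume that $F$ is either meager in every $Y_j$ or comeager in every $Y_j$.  The same alternative then holds for each $F_s$.

By Lemma~\ref{game}, there is an $s$ such that $(0,(s,s))$ forces $F$ or its complement.  Apply Lemma~\ref{embed}, letting $O_j$ be whichever of $Y_j \cap F_s$ and $Y_j \setminus F_s$ is comeager.  Let $F'$ be the pullback of $F$ under $x \mapsto s \concat e(x)$.  Then $F'$ contains all or none of the $\EB$-inequivalent pairs.  It also contains all or none of the pairs of distinct $\EB$-equivalent points.

If $F'$ contains all inequivalent pairs, then it has one class, because any two points are both inequivalent to some third point.  Otherwise $F'$ is $\EB$ or equality.
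\end{proof}

\section{Universal subgroups of $\ZZ_2^\omega$}\label{S5}

The formula of McShane has no linear analog over $\ZZ_2$, so we cannot realize an arbitrary prescribed move by a homomorphism.  Instead, we use the boxes of the game to confine Player II to moves which can be realized.

A \emph{normed group} is a finite Boolean group $V$ together with a subadditive function $\norm{\cdot} : V \to \omega$ which vanishes exactly at $0$.  A \emph{contraction} is a homomorphism which does not increase norms.  We need the usual amalgamation construction.

\begin{lemma}\label{glue}
Let $V,W$ be normed groups, and let $v \in V$ and $w \in W$ have the same positive norm.  Then $V$ and $W$ embed isometrically in a normed group in such a way that $v$ and $w$ have the same image.
\end{lemma}

\begin{proof}
Take the quotient of $V \oplus W$ by $\{0,(v,w)\}$.  Give each coset the least value of $\norm a + \norm b$ over its representatives $(a,b)$.  The coset of $(a,0)$ has norm $\norm a$, because $\norm{a+v} + \norm w \geq \norm a$.  The same applies to $W$.
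\end{proof}

Let $W_0, W_1, \ldots$ list the nonzero normed groups, each isometry type occurring infinitely often.  Put $\Gamma = \prod_n W_n$, which is isomorphic to $\ZZ_2^\omega$, and let
\[
\Gamma_b = \{ x \in \Gamma : \sup_n \norm{x(n)} < \infty \}.
\]
This is a $K_\sigma$ subgroup.  Its universality, which also follows from the next lemma, is an instance of the coding of finite patterns used in \cite{Beros}.

We play the game with $\Sigma_n = W_n$.  For a normed group $V$ and $v \in V$, define a box by
\[
P_{V,v}(n) = \{ T(v) : T \text{ is a contraction from } V \text{ to } W_n \},
\]
and let $\cP_k = \{P_{V,v} : \norm v = k\}$.  Each box allows $0$ in every coordinate, and the only member of $\cP_0$ allows nothing else.  If $T : V \to V'$ is a contraction, then $P_{V',T(v)} \subseteq P_{V,v}$.  It follows that $(\cP_k)$ is a scale: for $k \geq 1$, the first condition comes from Lemma~\ref{glue}, and the second from truncating a norm at $k$.

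\begin{lemma}\label{linear}
Suppose that $(k,p,P)$ forces $A \subseteq \Gamma$, and let $H$ be a $K_\sigma$ subgroup of $\ZZ_2^\omega$.  There is a continuous homomorphism $\varphi : \ZZ_2^\omega \to \Gamma$ such that $\varphi^{-1}(\Gamma_b) = H$ and $\bar p + \varphi(x) \in A$ for every $x \notin H$.  Here $\bar p$ denotes $p$ followed by zeros.
\end{lemma}

\begin{proof}
Write $H = \bigcup_{j \geq 1} K_j$, with $K_j$ compact, $0 \in K_j$ and $K_j + K_j \subseteq K_{j+1}$.  On $\ZZ_2^m$, let $N(0) = 0$ and, for $u \neq 0$, let
\[
N(u) = \min \big( \{ j : u \in K_j \upto m\} \cup \{m\} \big).
\]
This is a norm, since $N(u+v) \leq \max\{N(u),N(v)\} + 1$.  The sequence $N(x \upto m)$ is nondecreasing in $m$, and it is bounded exactly when $x \in H$.

Let $c = k+1$ and fix a strategy for Player II which forces $A$.  At the end of stage $m$ we will have a homomorphism $u \mapsto \varphi_u$ from $\ZZ_2^m$ to $\prod_{\lvert p \rvert \leq n < l} W_n$, for some $l$.  For each $u \neq 0$ we will have a partial play from $(k,p,P)$ which follows the strategy.  These will satisfy:
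\begin{enumerate}
\item[(a)] $\max_n \norm{\varphi_u(n)} = N(u) + c$, and the play of $u$ is at level $N(u) + c$;
\item[(b)] $p \concat \varphi_u$ is a $P^u$-extension of the last position in that play, where $P^u$ is the box chosen together with that position.
\end{enumerate}
At stage $0$ we take $l = \lvert p \rvert$.

To begin stage $m+1$, let $V = \ZZ_2^{m+1}$ and set $\varphi_{u \concat i} = \varphi_u$.  If $u \neq 0$, then $u \concat i$ inherits the play of $u$.  The remaining nonzero vector $u^\ast = 0^m \concat 1$ starts a new play at level $k$.  It satisfies (b), since $\varphi_{u^\ast} = 0$.

\begin{claim1}
Let $u \in V$ be nonzero, and let $\nu$ be a norm on $V$.  Suppose that $\nu(u)$ is one more than the level of $u$, and that $\nu(w)$ is the level of $w$ for every other nonzero $w$.  Then we can play a round for $u$, preserving (b) for all vectors, by appending to each $\varphi_w$ terms of norm at most $\nu(w)$.
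\end{claim1}

\proofclaim  For each nonzero $w \neq u$, write $P^w = P_{V_w,v_w}$, where $\norm{v_w} = \nu(w)$.  Use Lemma~\ref{glue} to attach the groups $V_w$ to $(V,\nu)$ one at a time, identifying $v_w$ with $w$.  Call the result $V^+$.  Let Player I move $p \concat \varphi_u$ and the box $P_{V^+,u}$.  The new terms in the reply of Player II have the form $T_n(u)$, for contractions $T_n : V^+ \to W_n$.  Append the terms $T_n(w)$ to $\varphi_w$, for every $w \in V$.  The map $w \mapsto \varphi_w$ remains a homomorphism.  For nonzero $w \neq u$, the restriction of $T_n$ to $V_w$ shows that $T_n(w) \in P^w(n)$.  This proves the claim.

\medskip

For $0 \leq j \leq m+1$, define a subadditive function on $V$ by
\[
N_j(w) = \max \big\{ N(w \upto m),\ \min\{N(w),j\} \big\}.
\]
Then $N_j \leq N_{j+1} \leq N_j + 1$ and $N_{m+1} = N$.  Since $c \geq 1$, any integer-valued $\nu$ with $\nu(0) = 0$ and $N_j + c \leq \nu \leq N_j + c + 1$ elsewhere is a norm.

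First apply the claim to $u^\ast$, with $\nu = N_0 + c$ on the nonzero vectors.  Next make a pass for each $j = 0, \ldots, m$.  In pass $j$, run through the vectors $w$ with $N_{j+1}(w) > N_j(w)$, raising $\nu(w)$ by one and applying the claim to $w$.  After the last pass, $\nu(w) = N(w) + c$ is the level of $w$, for every $w \neq 0$.

Finally, form $V^+$ as in the claim, but attaching $V_w$ for every nonzero $w$.  Choose a coordinate $n$ which has not yet been used and an isometry $T$ of $V^+$ onto $W_n$.  Extend each $\varphi_w$ by zeros up to $n$, and by $T(w)$ at $n$.  Now (a) and (b) hold.

Let $\varphi(x)$ consist of $\lvert p \rvert$ zeros followed by $\bigcup_m \varphi_{x \upto m}$.  This is a continuous homomorphism, and $\varphi^{-1}(\Gamma_b) = H$ by (a).  If $x \notin H$, then the plays of the vectors $x \upto m$ combine to form an infinite play with outcome $\bar p + \varphi(x)$.
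\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Since $H$ is universal, there is a continuous homomorphism $\psi : \Gamma \to \ZZ_2^\omega$ with $\psi^{-1}(H) = \Gamma_b$.  By Lemma~\ref{game}, some $(k,p,P)$ forces $\psi^{-1}(A)$, for a piece $A$ of the partition.  Take $\varphi$ as in Lemma~\ref{linear}.  Then $(\psi \circ \varphi)^{-1}(H) = H$, and $\psi(\bar p) + \psi(\varphi(x)) \in A$ for all $x \notin H$.

If the partition is finite, we may assume that $\bar p = 0$.  In the other case, $A$ is invariant under translation by $\psi(\bar p) \in H$.  In both cases $\psi \circ \varphi$ is as required.
\end{proof}

We obtain analogs of Theorem~\ref{T3}(1) and (2) for homomorphism reductions.

\begin{corollary}
Let $H$ be a universal $K_\sigma$ subgroup of $\ZZ_2^\omega$.
\begin{enumerate}
\item If $K \supseteq H$ is an analytic subgroup, then either $H \leqg K$, or $K$ contains a closed subgroup $C$ such that $H \leqg H \cap C$, the latter being regarded as a subgroup of $C$.
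\item If $H = \bigcap_n K_n$, where the $K_n$ are analytic subgroups, then $H \leqg K_n$ for some $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{T4} to $K$ and its complement.  If $\varphi$ maps the complement of $H$ outside $K$, then $\varphi^{-1}(K) = H$.  Otherwise the range $C$ of $\varphi$ lies in $K$, since the complement of a proper subgroup generates the whole group.  For (2), take $H$ as one piece, and partition its complement according to the least $n$ with $x \notin K_n$.
\end{proof}

\section{The example of $\ZZ^\omega$}\label{S6}

We first observe that torsion in the quotient prevents Theorem~\ref{T4} from holding for $\ZZ^\omega$.

\begin{example}
Let $H$ be a universal $K_\sigma$ subgroup of $\ZZ^\omega$, and color $x \notin H$ according to whether $2x \in H$.  The quotient $\ZZ^\omega / 2\cB$ has elements of order two and elements of infinite order.  Since $2\cB \leqg H$, both colors occur.  Every endomorphism $\varphi$ with $\varphi^{-1}(H) = H$ preserves the coloring, so none maps the complement of $H$ into one color.
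\end{example}

On the other hand, Lemma~\ref{embed} gives many continuous reductions to coset relations on $\ZZ^\omega$.

\begin{proof}[Proof of Theorem~\ref{T5}]
Consider the game with $\Sigma_n = \ZZ$ in which $\cP_k$ allows the integers of absolute value at most $k$.  By Lemma~\ref{game}, there is a string $p$ of zeros such that $(0,p)$ forces $H$ or its complement.

Suppose first that it forces the complement.  In the game of Section~\ref{S4}, Player II can apply her strategy to the differences of the pairs played, answering with $(a,0)$ whenever the strategy calls for $a$.  Thus $(0,(p,p))$ forces $\{(x,y) : x - y \notin H\}$.  Take $e$ as in Lemma~\ref{embed}.  Since $\cB \subseteq H$, the map $x \mapsto p \concat e(x)$ reduces $\EB$ to $E_H$.

Suppose now that a strategy $\tau$ forces $H$ from $(0,p)$.  There are only finitely many partial plays which end with a move of Player I of length at most $n$.  Choose $h(n) > n$ exceeding the lengths of all replies of $\tau$ to these plays.  Let $n_0 = \lvert p \rvert$, $n_{i+1} = h(h(n_i))$ and $I_i = [n_i,n_{i+1})$.  Define $g$ to be $0$ below $n_0$ and $\lfloor i/2 \rfloor$ on $I_i$.  Any sequence bounded by $g$ is the sum of one which vanishes on the even-numbered intervals and one which vanishes on the odd-numbered intervals.  So fix $\varepsilon \in \{0,1\}$ and a sequence $v$, bounded by $g$, which vanishes on every $I_{2j+\varepsilon}$.  It suffices to show that $v \in H$.

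We build two outcomes $u,u'$ of $\tau$, both beginning with $p$.  Round $j$ of each play will take place on $I_{2j+\varepsilon}$.  On the preceding interval, if there is one, put $u = v$ and $u' = 0$.  These terms are legal for Player I at level $j$.  On $I_{2j+\varepsilon}$, proceed as follows.  Let $\tau$ reply to the part of $u$ built so far, and copy the new terms into $u'$, truncated to $[-j,j]$.  Then let $\tau$ reply to the part of $u'$ built so far, and copy the new terms into $u$.  The latter is legal, since the play of $u$ has reached level $j+1$.  Fill the rest of the interval with zeros.

Then $u,u' \in H$, and all terms of $u - u' - v$ lie in $\{-1,0,1\}$.  Hence $v \in H$.
\end{proof}

For instance, let $H$ be generated by $\cB$ and the sequences all of whose terms are factorials.  For each $k$, the sums of at most $k$ numbers of the form $\pm n!$ have density zero in $\ZZ$.  The second alternative of Theorem~\ref{T5} therefore fails, and $E_H$ is $K_\sigma$-hard.

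\section{Products, unions and jumps}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T3}]
In each part, let $h$ be a Borel reduction of $\EB$ to the relation which is assumed to be $K_\sigma$-hard.

(1)  The pullback of $F$ under $f \circ h$ is analytic and contains $\EB$.  By Theorem~\ref{T2}, its pullback under some self-embedding $e$ is $\EB$ or has one class.  In the first case, $f \circ h \circ e$ reduces $\EB$ to $F$.  In the second, the range of the reduction $h \circ e$ lies in the $f$-preimage of one $F$-class.

(2)  Write $h = (h_n)_{n \in \omega}$.  Color an inequivalent pair $(x,y)$ with the least $n$ such that $h_n(x)$ and $h_n(y)$ are not $F_n$-related.  Theorem~\ref{T1}(2) gives $e$ and $n$ such that $h_n \circ e$ reduces $\EB$ to $F_n$.

(3)  The pullbacks of the $F_n$ under $h$ cover $Y_1$, so one of them is nonmeager there.  Lemma~\ref{chain} gives $n$ and $s$ such that
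\[
O_j = \{ (x,y) \in Y_j : h(s \concat x) \mathrel{F_n} h(s \concat y)\}
\]
is comeager in $Y_j$ for every $j$.  Apply Lemma~\ref{embed} to these sets, with $A = \Omega$.  The map $x \mapsto h(s \concat e(x))$ sends equivalent pairs into $F_n$ and inequivalent pairs outside $E$.  Since $F_n \subseteq E$, it is a reduction to $F_n$.

(4)  Write $h = (h_i)_{i \in \omega}$ and let
\[
A_i = \{ (x,y) : (\forall l)\ \neg\, h_i(x) \mathrel E h_l(y) \}.
\]
The sets $A_i$ and their transposes cover the complement of $\EB$.  Player II cannot force $\EB$, since Player I can make the widths unbounded.  By Lemma~\ref{game} and the symmetry of the game, some $(k,(s,t))$ forces some $A_i$.

For each $(x,y) \in Y_1$ there is an $l$ with $h_i(s \concat x) \mathrel E h_l(s \concat y)$, and a single $l$ works on a nonmeager subset of $Y_1$.  Lemma~\ref{chain} then gives a finite sequence $r$ such that
\[
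O_j = \{ (x,y) \in Y_j : h_i(s \concat r \concat x) \mathrel E h_i(s \concat r \concat y)\}
\]
is comeager in $Y_j$ for every $j$.  The pair $(k,(s \concat r, t \concat r))$ still forces $A_i$.  Take $e$ as in Lemma~\ref{embed}, and put $f(x) = h_i(s \concat r \concat e(x))$.

By the choice of the $O_j$, the map $f$ is a homomorphism from $\EB$ to $E$.  Suppose that $x,y$ are inequivalent.  After interchanging them if necessary, $f(x)$ is not $E$-related to any term of $h(t \concat r \concat e(y))$.  But $f(y)$ is $E$-related to such a term, because $s \concat r \concat e(y)$ and $t \concat r \concat e(y)$ are $\EB$-equivalent.  Hence $f$ is a reduction.
\end{proof}

\begin{example}
Let $K \subseteq H$ be analytic subgroups of a Polish group, and apply Theorem~\ref{T3}(1) to the identity map.  If $E_K$ is $K_\sigma$-hard, then either $E_H$ or the restriction of $E_K$ to $H$ is $K_\sigma$-hard.  Here we use that left translation identifies the restrictions of $E_K$ to the various cosets of $H$.
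\end{example}

\begin{example}
Let $\preceq$ be an analytic quasi-order whose associated equivalence relation is $K_\sigma$-hard.  Then there is a Borel reduction of $\EB$ to this relation which sends inequivalent points to $\preceq$-incomparable ones.  To see this, color pairs by comparability and apply Theorem~\ref{T1}.  If all pairs in the resulting copy were comparable, the pullback $L$ of $\preceq$ and its transpose would cover $\ZZ^\omega \times \ZZ^\omega$ and meet in the meager set $\EB$.  This is impossible, as $L$ is meager or comeager by the topological zero-one law \cite[8.47]{Kechris}.
\end{example}

\section{An application to ideals}\label{S8}

Following \cite{Beros}, a \emph{weak RK-reduction} of an ideal $\mathcal I$ to an ideal $\mathcal J$ is a partial function $\beta$ such that $x \in \mathcal I \iff \beta^{-1}(x) \in \mathcal J$.  An $F_\sigma$ ideal on $\omega$ is \emph{complete} if every $F_\sigma$ ideal has a weak RK-reduction to it.

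\begin{theorem}\label{T6}
Let $\mathcal I$ be a complete $F_\sigma$ ideal, and let $\mathcal P(\omega)$ be partitioned into finitely many $C$-sets.  There is a weak RK-reduction $\beta$ of $\mathcal I$ to itself such that the sets $\beta^{-1}(x)$, for $x \notin \mathcal I$, all lie in the same piece.
\end{theorem}

\begin{proof}
We repeat Section~\ref{S5} in a smaller category.  A normed group is now the power set of a finite set, under symmetric difference, with a norm which is monotone under inclusion.  Contractions and embeddings are required to be preimage maps of partial functions.  Then $\Gamma$ is the power set of a countable set, and $\Gamma_b$ is an $F_\sigma$ ideal.  Only two points need to be checked again.

The first is Lemma~\ref{glue}.  Suppose that $v \subseteq Z$ and $w \subseteq Z'$ have the same positive norm.  Let
\[
Z^+ = (Z \setminus v) \sqcup (v \times w) \sqcup (Z' \setminus w),
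\]
and let $\pi,\pi'$ be the natural partial maps of $Z^+$ onto $Z$ and $Z'$.  Then $\pi^{-1}(v) = \pi'^{-1}(w)$.  Give a subset of $Z^+$ the least value of $\norm a + \norm b$ such that $\pi^{-1}(a) \cup \pi'^{-1}(b)$ covers it.  If such a union covers $\pi^{-1}(a_0)$, then either $a_0 \subseteq a$, or both $a_0 \setminus v \subseteq a$ and $w \subseteq b$.  In either case $\norm a + \norm b \geq \norm{a_0}$.  So the embedding of $\mathcal P(Z)$ is isometric, and likewise that of $\mathcal P(Z')$.

The second is that the norms $\nu$ in the proof of Lemma~\ref{linear} must be monotone.  We may take the compact sets $K_j$ exhausting $\mathcal I$ to be closed downward.  Then $N$ and all of the $N_j$ are monotone.  The intermediate norms remain monotone if, in each pass, we treat the sets in order of decreasing cardinality.

With these changes, the map $\varphi$ of Lemma~\ref{linear} is the preimage map of a partial function.  By the completeness of $\mathcal I$, the map $\psi$ in the proof of Theorem~\ref{T4} may be chosen to be of the same form.  Their composition gives $\beta$.
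\end{proof}

In particular, let $\mathcal J$ be an analytic ideal containing a complete $F_\sigma$ ideal $\mathcal I$, and apply the theorem to $\mathcal J$ and its complement.  Either every $F_\sigma$ ideal has a weak RK-reduction to $\mathcal J$, or there is a set $a \in \mathcal J$, namely the domain of $\beta$, such that $\mathcal I \cap \mathcal P(a)$ is still complete.

\begin{thebibliography}{99}

\bibitem{Beros} K. A. Beros, \emph{Universal subgroups of Polish groups}, J. Symb. Log. \textbf{79} (2014); arXiv:1209.3497.

\bibitem{Beros2} K. A. Beros, \emph{Homomorphism reductions on Polish groups}, arXiv:1610.05405.

\bibitem{Clemens} J. D. Clemens, \emph{Relative primeness and Borel partition properties for equivalence relations}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{Conley} C. T. Conley, \emph{Canonizing relations on nonsmooth sets}, J. Symbolic Logic \textbf{78} (2013).

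\bibitem{KSZ} V. Kanovei, M. Sabok and J. Zapletal, \emph{Canonical Ramsey theory on Polish spaces}, Cambridge University Press, 2013.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem{Louveau} A. Louveau, \emph{Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de Ramsey}, Israel J. Math. \textbf{23} (1976).

\bibitem{McShane} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934).

\bibitem{Rosendal} C. Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic \textbf{70} (2005).

\bibitem{Shani} A. Shani, \emph{Generic dichotomy for homomorphisms for $E_0^{\mathbb N}$}, preprint, 2024.

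\bibitem{Todorcevic} S. Todorcevic, \emph{Introduction to Ramsey spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\bibitem{Wang} R. Wang, \emph{There is no universal $F_\sigma$ equivalence relation}, arXiv:2610.31052.

\end{thebibliography}

\end{document}
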